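\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\begin{center}
{\LARGE\bfseries All-Order Small-$z$ Resummation of SIDIS\\[2pt] for Fragmentation-Function Analyses\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We present a resummation of the terms $\alpha_s^n z^{-1}\ln^m z$ in semi-inclusive deep-inelastic scattering (SIDIS) for the three highest powers, $m=2n-1,\,2n-2,\,2n-3$, at every order $n$. It applies to charge-summed hadrons, covers all partonic channels, and is exact in Bjorken $x$. The result follows from an all-order identity, derived from standard soft, collinear, and mass factorization, that expresses SIDIS through the quark and gluon spectra of single-inclusive annihilation (SIA). The kernels of this identity contain no small-$z$ logarithms, and we calculate those required in closed form. SIDIS thereby reaches the logarithmic accuracy used in resummed SIA fits. At this accuracy, the $x$ dependence of the proton-minus-neutron pion multiplicity is controlled by the gluon spectrum alone. We give explicit higher-order terms, analytic checks, and the limits of validity.
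\end{abstract}

\noindent\textbf{Keywords:} fragmentation functions; SIDIS; small-$z$ resummation; gluon fragmentation; fracture functions; NNLL

\section{Introduction}

Fragmentation functions (FFs) $D_i^h(z,Q)$ are commonly extracted from SIA together with SIDIS. The HAPS analyses~\cite{Source,HAPS} do this with the recent COMPASS data and a threshold approximation to the NNLO SIDIS coefficient functions~\cite{Abele}. They find stable quark FFs, but a gluon FF that is poorly known, above all at small $z$. Fixed-order theory also deteriorates there, since the coefficient of $D_g^h$ gains two powers of $\ln z$ per order. Exact SIDIS results now exist at NNLO~\cite{NNLO}, where they have been used in a fit~\cite{NPC}, and at N$^3$LO~\cite{Dong,Ahmed}. The known all-order results concern $x\to1$ or $z\to1$~\cite{Threshold,Forte}.

For SIA, the small-$z$ logarithms have been resummed at leading (LL)~\cite{Mueller} and next-to-next-to-leading (NNLL)~\cite{Vogt,KVY} logarithmic accuracy, and included in a fit~\cite{AKRS}. Related work treats DGLAP--BFKL mixing~\cite{Mixing} and transverse-momentum-dependent FFs~\cite{TMD}. Soft hadrons in DIS have long been described by coherent branching~\cite{Coherence}. We know of no small-$z$ resummation of the $\MS$ SIDIS coefficient functions, even at LL accuracy.

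This contribution supplies it through NNLL. The SIA result cannot be carried over directly, because $z=P\cdot P_h/P\cdot q$ is small both for soft hadrons and for hadrons moving along the target. We combine Vogt's idea of using pole positions in dimensional regularization~\cite{Vogt} with the fracture functions of Trentadue and Veneziano~\cite{TV,Daleo}. The key new step is to show that the bare SIDIS \emph{multiplicity} has at most $n$ poles near its first $z$ moment at order $\alpha_s^n$. The improvement is in the theory that enters the fits. No refit is performed.

\section{Formalism, inputs, and resummation strategy}

We take moments $\int dx\,x^{N-1}\int dz\,z^{\om}$ of the structure functions $2F_1$ and $F_L/x$, labeled $A=T,L$. The multiplicity is
\begin{equation}
M_A^h=\frac{F_A^h}{F_A},\qquad
F_A^h=\sum_{j,k}f_j(N)\,C_{A,j\to k}(N,\om)\,D_k(\om),\qquad
F_A=\sum_j C_{A,j}(N)f_j(N).
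\end{equation}
Hadrons are summed with their antiparticles. Parton labels run over the gluon and $n_f$ massless flavors, with $f_q=q+\bar q$. All scales equal $Q$, and $a=\alpha_s/2\pi$, $\partial=d/d\ln Q^2$, $b=\frac{11}{6}C_A-\frac13n_f$, $C_q=C_F$, $C_g=C_A$. The evolution equations are $\partial f=P(N)f$, with $P=a\gamma+O(a^2)$, and $\partial D=\Gamma(\om)D$. A prime denotes $d/dN$.

The moment of $z^{-1}\ln^mz$ is $(-1)^mm!/\om^{m+1}$. We count $\om\sim\sqrt a\sim\lambda$, so the N$^k$LL terms $a^n/\om^{2n-k}$ are of order $\lambda^k$.

Let $G_q$ be one half of the moment, with weight $(2E_h/Q)^\om$, of the hadron spectrum per event in SIA through a vector current of flavor $q$. Let $G_g$ be the same quantity for a scalar coupled to gluons. Thus $G_i=D_i+O(a)$. The coefficient functions of $G_i$ are $O(\lambda^0)$ and $\Gamma=O(\lambda)$. Both are known in closed form through NNLL~\cite{KVY}. We define
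\begin{equation}
J=(\om+2\partial)^{-1}a,\qquad \cD=\om+\partial-P(N+\om),
\end{equation}
with all inverses taken as power series in $a$.

\paragraph{All-order identity.} There are functions $y^{(n)}_{ijk}(N)$, independent of $\om$ and $A$, and functions $r^{(n)}_{A,jk}(N,\om)$, regular at $\om=0$, such that
\begin{align}
F_A^h&=\sum_iC_{A,i}(N+\om)\,\big[f_iG_i+T_i\big]
+a\sum_{n\ge1}\sum_{j,k}r^{(n)}_{A,jk}\,f_j\,J^{n-1}G_k,\label{eq:idF}\\
(\cD T)_i&=f_i\,\partial G_i+a\sum_{n\ge1}\sum_{j,k}y^{(n)}_{ijk}\,f_j\,J^{n-1}G_k.\label{eq:idT}
\end{align}
The functions with label $n$ are fixed at order $a^n$. Since $J=O(\lambda)$ and $\cD^{-1}=O(1/\lambda)$, the kernel $y^{(n)}$ first contributes at N$^n$LL and $r^{(n)}$ at N$^{n+1}$LL. Given SIA, the NNLL result therefore needs only $y^{(1)}$, $y^{(2)}$, and $r^{(1)}$ at $\om=0$.

\paragraph{Factorization inputs.} To derive the identity, we replace the target and the hadron by partons in $4-2\eps$ dimensions. We expand in the bare coupling $a_0\propto Q^{-2\eps}$, so that $\partial a_0^n=-n\eps a_0^n$. In the Breit frame $z=\cE t$, where $\cE=2E/Q$, $t=\sin^2(\theta/2)$, and $\theta$ is the angle between the observed and incoming partons. Hence $\om$-dependent poles can arise only from $\cE\to0$ or $t\to0$. We use three standard properties.
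\begin{enumerate}
\item[(i)] \emph{Soft factorization}~\cite{Soft}. As $\cE\to0$, in SIDIS or SIA, the observed parton is radiated by Wilson lines along the harder partons. The order-$a_0^l$ soft factor scales as $d\cE\,\cE^{-1-2l\eps}$.
\item[(ii)] \emph{Target-collinear factorization}~\cite{TV,Fracture}. As $t\to0$, the cross section becomes inclusive DIS convoluted with a partonic fracture function, whose order-$a_0^l$ term scales as $dt\,t^{-1-l\eps}$.
\item[(iii)] \emph{Mass factorization.} The quantities $F_A^h$, $F_A$, and $G_i$ are \emph{finite}. By this we mean that, when written in terms of $a$ and the partonic $\MS$ functions $f_j$ and $D_k$, their coefficients are regular at $\eps=0$ for small $\om\ne0$.
\end{enumerate}
These are used in their customary perturbative form: the corrections to (i) and (ii) are power suppressed, the two limits can be taken jointly, and the moments are meromorphic in $(\om,\eps)$.

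\paragraph{Poles of the multiplicity.} Let $\cS$ be the set of series $\sum_na_0^nY_n$ in which $Y_n$, near the origin, has only poles at $\eps=0$ and simple poles at $\om=2l\eps$, $1\le l\le n$. In $a\cS$ the term $n=0$ is absent and $l\le n-1$. Both sets are preserved by $\partial$ and by multiplication with series regular in $\om$, such as $a/a_0$ and $f_j$. By (i), $G_i\in\cS$; this is the structure observed in Ref.~\cite{Vogt}. The operator $J$ maps $\cS$ into itself. It also preserves finiteness, since its order-by-order inversion divides only by $\om-2n\eps$.

In the limit (ii), let the observed parton have momentum fraction $\eta$ and transverse momentum $\eta Q\mathbf u$. Let the parton entering the hard process have fraction $\xi$ and Bjorken variable $x/\xi$. Then $z=(x/\xi)\,\xi\eta u^2$, and the factor $(x/\xi)^\om$ shifts the DIS moment to $N+\om$. Writing $\hat F_{A,i}$ for the bare inclusive structure function of parton $i$, we obtain
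\begin{equation}
F_A^h-\sum_i\hat F_{A,i}(N+\om)\,\Phi_i\in\cS,\qquad
\Phi_i=\sum_{l\ge1}\frac{a_0^l\,\phi_{i,l}}{\om-l\eps},\qquad \sum_la_0^l\phi_{i,l}\in\cS.
\label{eq:regions}
\end{equation}
Here $\Phi_i$ is the fracture function integrated over $u^2<1$ with weight $\xi^{N-1}(\xi\eta u^2)^\om$. The $u^2$ integral gives the displayed pole. The subtraction removes the singularity at $t=0$, leaving only the poles allowed by (i).

The order-$a_0^n$ term of $F_A^h$ has no pole at $\om=2n\eps$. Such a pole would require all $n$ couplings to belong to the soft factor of the two Born Wilson lines. Boost invariance and dimensional analysis make that factor proportional to $dk^+dk^-(k^+k^-)^{-1-n\eps}$. Its angular integral is
\begin{equation}
\int_0^1dt\;t^{\om-1-n\eps}(1-t)^{-1-n\eps}=B(\om-n\eps,-n\eps),
\end{equation}
and this beta function vanishes at $\om=2n\eps$.

Now choose $n_f+1$ probes: the transverse vector current of each flavor, and the scalar. Their matrix $\hat F=CZ$ is $1+O(a_0)$ and hence invertible. Here $Z$ is the matrix of partonic distributions, with $\partial Z=PZ$. By Eq.~\eqref{eq:regions}, the bare multiplicity $X=\hat F(N+\om)^{-1}F^h$ equals $\Phi$ plus an element of $\cS$. Its order-$a_0^n$ term is built from terms of $F^h$ of order at most $n$, none of which has a pole at $\om=2n\eps$. Its only possible poles in $\om$ are therefore
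\begin{equation}
\om=n\eps\qquad\text{and}\qquad \om=2\eps,\,4\eps,\dots,2(n-1)\eps,
\label{eq:poles}
\end{equation}
counted with multiplicity. For even $n$ two of them coincide. The resulting term $z^{-1-n\eps}\ln z$ has no counterpart in SIA.

Put $H=C(N+\om)^{-1}F^h=Z(N+\om)X$, which is finite. With $(fG)_i=f_iG_i$, we have
\begin{align}
\cD H&=Z(N+\om)\,(\om+\partial)X,\label{eq:DH}\\
[\cD(fG)]_i+f_i\partial G_i&=f_i(\om+2\partial)G_i+\sum_j\big[P_{ij}(N)G_i-P_{ij}(N+\om)G_j\big]f_j.\label{eq:DfG}
\end{align}
At order $a_0^n$, the operator $\om+\partial$ removes the first pole in Eq.~\eqref{eq:poles}, and $\om+2\partial$ removes the pole of $G_i$ at $2n\eps$. The two expressions agree at order zero. It follows that
\begin{equation}
\cD(H-fG)-f\partial G\in a\cS,\qquad F_A^h-C_A(N+\om)H\in a\cS.
\label{eq:inaS}
\end{equation}
The second statement holds for any probe, including the photon. Indeed, $\Phi$ cancels in $F_A^h-\hat F_A(N+\om)X$, so does the Born term, and neither part has a pole at $2n\eps$ at order $a_0^n$.

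\paragraph{Derivation of the identity.} Every finite $Y\in\cS$ can be written as
\begin{equation}
Y=\sum_{n\ge0}\sum_{j,k}Y^{(n)}_{jk}(\om,\eps)\,f_j\,J^nG_k,
\label{eq:basis}
\end{equation}
with $Y^{(n)}_{jk}$ holomorphic at the origin. To see this, note that $f_jJ^nG_k$ is finite and lies in $\cS$. It starts with $a_0^n/\prod_{l=1}^n(\om-2l\eps)$ in the channel $j\to k$. Suppose $Y$ starts at order $a_0^n$. Finiteness forbids a pole at $\eps=0$ in this first coefficient, so $Y_n\prod_{l=1}^n(\om-2l\eps)$ is holomorphic. We take it as $Y^{(n)}$, subtract, and repeat.

We next construct the kernels together with a finite $\rho\in a\cS$, starting from $\rho=0$. Suppose that
\[
\cD(H-fG-\rho)-f\partial G-a\sum_{m<n}y^{(m)}fJ^{m-1}G=O(a^n).
\]
The left side is finite and lies in $a\cS$ by Eq.~\eqref{eq:inaS}. By Eq.~\eqref{eq:basis}, it starts with $a\,V(\om,\eps)fJ^{n-1}G$ for a holomorphic $V$. Set
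\[
y^{(n)}=V(n\eps,\eps),\qquad
\rho\to\rho+a\,\frac{V(\om,\eps)-V(n\eps,\eps)}{\om-n\eps}\,fJ^{n-1}G.
\]
Since $\cD$ acts on a leading term $a^n$ as $\om-n\eps$, the remainder becomes $O(a^{n+1})$. By induction, $T=H-fG-\rho$ satisfies Eq.~\eqref{eq:idT}. The difference $F_A^h-C_A(N+\om)(fG+T)$ is then finite and in $a\cS$, and Eq.~\eqref{eq:basis} gives Eq.~\eqref{eq:idF}. At $\eps=0$ these are identities among coefficient functions, so they hold for hadrons.

\begin{table}[!htbp]
\centering\small
\caption{One-loop functions. In the text each symbol denotes the $N$th moment. The inclusive transverse coefficients are $c_{T,q}=L_q+E_q+r-C_F(\frac32+2\zeta_2)$ and $c_{T,g}=L_g+E_g-\gamma_{qg}$. We also use $\kappa=\gamma_{qq}'(1)=C_F(\frac54-2\zeta_2)$.}
\label{tab:fun}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}lll@{}}
\hline
 & $j=q$ & $j=g$\\
\hline
$\gamma_{qj}$ & $C_F\big[\frac{1+x^2}{1-x}\big]_+$ & $x^2+(1-x)^2$\\
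$L_j$ & $C_F(1+x^2)\big\{\big[\frac{\ln(1-x)}{1-x}\big]_+-\frac{\ln x}{1-x}\big\}$ & $[x^2+(1-x)^2]\ln\frac{1-x}{x}$\\
$E_j$ & $C_F(1-x)$ & $2x(1-x)$\\
$c_{L,j}$ & $2C_Fx$ & $4x(1-x)$\\
$r$ & $C_F\big\{2+x-\frac32\big[\frac1{1-x}\big]_+-3\delta(1-x)\big\}$ & \\
\hline
\end{tabular}
\end{table}

\paragraph{One-loop kernels.} Let $c_\eps=e^{\eps\gamma_E}/\Gamma(1-\eps)=1-\frac12\zeta_2\eps^2+\dots$, and let $p_{ij}(\xi,\eps)$ be the real-emission splitting function. Define
\[
\Pi_{ij}(s)=\int_0^1d\xi\,\xi^{N-1}p_{ij}(\xi,\eps)\Big(\frac{\xi}{1-\xi}\Big)^{s}.
\]
For $s\sim\eps$, in the notation of Table~\ref{tab:fun},
\begin{equation}
\Pi_{qj}(s)=\gamma_{qj}-\delta_{jq}C_F\Big(\frac2s+\frac32\Big)-sL_j-\eps E_j+O(\eps^2),
\end{equation}
while $\Pi_{gg}(s)=\gamma_{gg}-2C_A/s-b+O(\eps)$ and $\Pi_{gq}(s)=\gamma_{gq}+O(\eps)$.

The one-loop residue of $H_i$ at $\om=\eps$ is $c_\eps\Pi_{ij}(\eps)$, the observed parton being the one emitted in $j\to i+m$. Let $G^k_{i,n}$ be the coefficient of $a_0^n$ in $G_i$ for an observed parton $k$. Equation~\eqref{eq:idT} gives
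\begin{equation}
y^{(1)}_{ijk}=c_\eps\Pi_{ij}(\eps)\,\delta_{km}+\delta_{ij}\,\eps\,G^k_{i,1}\big|_{\om=\eps}.
\label{eq:y1def}
\end{equation}
With gluon energy fraction $w$ and $\bar v=1-v$, the $q\bar qg$ distribution in SIA is $a_0\,d\sigma_3$, where
\[
d\sigma_3=c_\eps C_F\,dw\,dv\,\big[w^2(1-w)v\bar v\big]^{-\eps}
\Big[\frac{1+(1-w)^2-\eps w^2}{w\,v\bar v}-2w\Big].
\]
The beta integrals give, up to regular terms of second order inside the bracket,
\begin{equation}
G^g_{q,1}=\frac12\int d\sigma_3\,w^\om=-\frac{C_F}{\eps}\Big[\frac{2-3\zeta_2\eps^2}{\om-2\eps}-\frac32+\frac74(\om-2\eps)+\Big(2\zeta_2-\frac54\Big)\eps\Big],
\end{equation}
where the numerator of the pole is truncated after $\eps^2$. Quark number conservation makes $G^q_{q,1}$ vanish at $\om=0$, so $G^q_{q,1}=-\kappa+O(\eps)$ at $\om=\eps$. For the gluon the soft and collinear poles suffice: $\eps G^g_{g,1}=2C_A/\eps+\frac{11}6C_A+\frac13n_f$ and $\eps G^q_{g,1}=-\frac23$, up to $O(\eps)$ at $\om=\eps$. Equation~\eqref{eq:y1def} yields
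\begin{equation}
\begin{gathered}
y^{(1)}_{qqg}=\gamma_{qq}-\eps\big[L_q+E_q-C_F(3-4\zeta_2)\big],\quad
y^{(1)}_{qqq}=-\kappa\eps,\quad
y^{(1)}_{qgq}=\gamma_{qg}-\eps(L_g+E_g),\\
y^{(1)}_{ggg}=\gamma_{gg}+\tfrac23n_f,\qquad y^{(1)}_{ggq}=-\tfrac23,\qquad y^{(1)}_{gqq}=\gamma_{gq}.
\end{gathered}
\label{eq:y1}
\end{equation}
The first line holds through $O(\eps)$ and the second at $\eps=0$.

\paragraph{Two-loop kernels.} The function $T_g$ enters $T_q$ with one extra power of $\lambda$, so only $y^{(2)}_{qjk}$ is needed. It follows from the double pole of $X$ at $\om=2\eps$, which comes from one soft gluon emitted after one collinear splitting $j\to q+m$.

Let $\mathbf u_1$ be the direction of $m$. The splitting supplies a factor $1/u_1^2$. The two color dipoles attached to the incoming parton supply $1/u^2$ and $u_1^2/(u^2|\mathbf u-\mathbf u_1|^2)$, so their $\mathbf u_1$ integrals are scaleless. The virtual collinear correction is scaleless as well. The remaining dipole has color weight $W_j=C_m+C_F-C_j$, that is, $W_q=C_A$ and $W_g=2C_F-C_A$. Its density is
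\[
W_j\Big(\frac{a_0e^{\eps\gamma_E}}{\pi^{1-\eps}}\Big)^2
\frac{p_{qj}(\xi,\eps)\,d\xi}{(1-\xi)^{2\eps}}\;\frac{d\eta}{\eta^{1+2\eps}}\;
\frac{d^{2-2\eps}\mathbf u_1\,d^{2-2\eps}\mathbf u}{u_1^2\,|\mathbf u-\mathbf u_1|^2}.
\]
The $\mathbf u_1$ integral equals $\pi^{1-\eps}\Gamma(1+\eps)B(-\eps,-\eps)(u^2)^{-1-\eps}$. The $\eta$ and $u^2$ integrals each give $1/(\om-2\eps)$. The coefficient of the double pole is thus
\begin{equation}
A_j=-\frac{2W_j}{\eps}\,\big[1-\zeta_2\eps^2+O(\eps^3)\big]\,\Pi_{qj}(2\eps).
\label{eq:A}
\end{equation}

We also need the residues $R_{k,n}$ of $G^g_{k,n}$ at $\om=2\eps$. A dipole with color weight $W$ and opening angle $\chi$ contributes $\frac12Wc_\eps B(-\eps,-\eps)\,I$, where~\cite{vanNeerven}
\[
I=s^{-\eps}\,{}_2F_1(-\eps,-\eps;1-\eps;1-s),\qquad s=\sin^2(\chi/2).
\]
Hence $R_{k,1}=-(2C_k/\eps)(1-\frac32\zeta_2\eps^2+\dots)$ and
\[
R_{q,2}=\frac{R_{q,1}}{2C_F}\int d\sigma_3\,\big[C_A(I_{qg}+I_{\bar qg}-I_{q\bar q})+2C_F(I_{q\bar q}-1)\big].
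\]
The term $-1$ accounts for virtual corrections and the normalization per event. We may replace the bracket by $C_A\Gamma(1+\eps)\Gamma(1-\eps)[v\bar v/(1-w)]^{-\eps}$. The difference vanishes in both collinear limits, is $O(\eps^2)$ at $w=0$, and is $O(\eps)$ elsewhere, so it integrates to $O(\eps)$. The remaining integrals are beta functions and give
\begin{equation}
R_{q,2}=-\frac{C_FC_A}{\eps}\Big[\frac1{\eps^2}+\frac3{2\eps}+3-5\zeta_2+O(\eps)\Big].
\label{eq:R2}
\end{equation}

At order $a_0^2$, the term $\cD\rho$ has no pole in $\om$. The residues of Eqs.~\eqref{eq:idT}, \eqref{eq:DH}, and \eqref{eq:DfG} at $\om=2\eps$ therefore obey
\begin{equation}
A_j=-2\eps R_{q,2}\,\delta_{jq}+\gamma_{qj}(N)R_{q,1}-\gamma_{qj}(N+2\eps)R_{j,1}+\sum_ky^{(1)}_{qjk}R_{k,1}+y^{(2)}_{qjg}.
\label{eq:match}
\end{equation}
Inserting Eqs.~\eqref{eq:y1}--\eqref{eq:R2} and writing $y_j$ for $y^{(2)}_{qjg}$ at $\eps=0$, we find
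\begin{equation}
\begin{aligned}
y_q&=2C_AL_q-4C_F\gamma_{qq}'-2C_F\kappa,\\
y_g&=(6C_F-4C_A)L_g+2(C_F-C_A)E_g-4C_A\gamma_{qg}'.
\end{aligned}
\label{eq:y2}
\end{equation}
All other $y^{(2)}_{qjk}$ vanish, because a single soft quark produces no pole and one splitting cannot change quark flavor.

Finally, $r^{(1)}$ follows by comparing Eq.~\eqref{eq:idF} with the NLO coefficient functions~\cite{NLO}. Up to $O(\om)$, their moments are
\begin{gather*}
C^{(1)}_{T,q\to g}=-\frac{2C_F}{\om^2}+\frac{\gamma_{qq}-\frac32C_F}{\om}+r+C_F\Big(\frac{13}2-2\zeta_2\Big),\qquad
C^{(1)}_{T,g\to q}=\frac{\gamma_{qg}}{\om}+c_{T,g}-\gamma_{qg},\\
C^{(1)}_{T,q\to q}=c_{T,q},\qquad C^{(1)}_{L,q\to q}=C^{(1)}_{L,q\to g}=c_{L,q},\qquad C^{(1)}_{L,g\to q}=2c_{L,g}.
\end{gather*}
The corresponding SIA expansions are
\[
G_q=D_q+aC_F\Big(-\frac4{\om^2}+\frac{19}4-2\zeta_2\Big)D_g,\qquad
\partial G_q=a\kappa\om D_q+aC_F\Big(\frac2\om-\frac32+\frac74\om\Big)D_g.
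\]

\section{Results and discussion}

Collecting the kernels, the photon-exchange structure functions are, up to $O(\lambda^3)$,
\begin{align}
F_T^h&=\sum_qe_q^2\Big\{(1+ac_{T,q})(f_qG_q+T_q)+ac_{T,g}(f_gG_q+T_g)\nonumber\\
&\hspace{5em}+af_q(rG_g-\kappa G_q)-a\gamma_{qg}f_gG_q\Big\},\label{eq:FT}\\
F_L^h&=a\sum_qe_q^2\Big\{c_{L,q}\,(f_qG_q+f_qG_g+T_q)+c_{L,g}\,(2f_gG_q+T_g)\Big\},\label{eq:FL}
\end{align}
where
\begin{align}
(\om+\partial)T_q-a\sum_{j=q,g}(\gamma_{qj}+\om\gamma_{qj}')T_j
&=f_q\partial G_q+a\gamma_{qq}f_qG_g+a\gamma_{qg}f_gG_q\nonumber\\
&\quad+a\,(y_qf_q+y_gf_g)\,JG_g,\label{eq:Tq}\\
(\om+\partial)T_g-a\sum_j\gamma_{gj}T_j
&=f_g\partial G_g+a\gamma_{gg}f_gG_g\nonumber\\
&\quad+a\sum_q\Big[\gamma_{gq}f_qG_q+\tfrac23f_g(G_g-G_q)\Big].\label{eq:Tg}
\end{align}
With Eq.~\eqref{eq:y2} and Table~\ref{tab:fun}, this is our main result. It fixes the terms $a^nz^{-1}\ln^mz$ with $m\ge2n-3$ in every channel. Channels that start later have fewer nonzero towers in this range: two for transverse $g\to g$, and one for $F_L^h$.

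The $\MS$ coefficient functions follow from the closed SIA expressions of Ref.~\cite{KVY} by finitely many differentiations. On a combination $v\cdot D$, the operator $\om+m\partial$ acts as $v\mapsto v(\om+m\Gamma)-mba^2\,dv/da$. The last term, like the terms in $a\gamma$, is of relative order $\lambda$, so two iterations give the inverse through NNLL.

For example, let $S=(1+16C_Aa/\om^2)^{1/2}$. At LL accuracy~\cite{Mueller,KVY},
\[
\partial D_i=\frac{C_i}{C_A}\frac{\om(S-1)}4D_g,\qquad G_i=D_i+\frac{C_i}{C_A}\big(S^{-1/2}-1\big)D_g.
\]
Omitting charge factors, the transverse coefficients of the gluon FF are then
\begin{align}
C_{q\to g}^{\rm LL}&=\frac{C_F}{C_A}\Big[\frac{2(S+1)}{(S+3)\sqrt S}-1\Big],\qquad
C_{q\to g}^{\rm NLL}\doteq\frac{a\gamma_{qq}}{\om}\,\frac4{(S+3)\sqrt S},\label{eq:LL}\\
C_{g\to g}^{\rm NLL}&=\frac{a\gamma_{qg}}{\om}\Big[\frac{4\,(S-1+4C_F/C_A)}{(S+3)^2\sqrt S}-\frac{C_F}{C_A}\Big].\label{eq:gg}
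\end{align}
Here $\doteq$ omits terms independent of $N$, which are supported at $x=1$. The factor $2(S+1)/(S+3)$ distinguishes SIDIS from one SIA hemisphere. It grows from 1 to 2 as $a/\om^2$ increases and the target hemisphere begins to contribute. Table~\ref{tab:exp} lists the first orders.

\begin{table}[!htbp]
\centering\small
\caption{Coefficients of $a^n$ in Eqs.~\eqref{eq:LL} and \eqref{eq:gg}. The last column lies beyond the available fixed-order results.}
\label{tab:exp}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llrrrr@{}}
\hline
Term & Unit & NLO & NNLO & N$^3$LO & N$^4$LO\\
\hline
$q\to g$, LL & $C_FC_A^{n-1}/\om^{2n}$ & $-2$ & $20$ & $-248$ & $3312$\\
$q\to g$, NLL & $\gamma_{qq}C_A^{n-1}/\om^{2n-1}$ & $1$ & $-6$ & $60$ & $-712$\\
$g\to g$, NLL & $\gamma_{qg}C_A^{n-1}/\om^{2n-1}$ & $0$ & $2$ & $-24$ & $296$\\
 & $\gamma_{qg}C_FC_A^{n-2}/\om^{2n-1}$ & $0$ & $-8$ & $84$ & $-1008$\\
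\hline
\end{tabular}
\end{table}

Expanding the full result with the two-loop SIA input of Ref.~\cite{Vogt} gives
\begin{align}
C^{(2)}_{q\to g}&=\frac{20C_FC_A}{\om^4}-\frac{C_A}{\om^3}\Big(6\gamma_{qq}+\frac{13}3C_F\Big)-\frac{2C_F}{\om^2}\big(c_{T,q}+\gamma_{qq}'\big)\nonumber\\
&\quad+\frac{C_A}{\om^2}\Big[2L_q-4r+\frac{11}3\gamma_{qq}+C_F\Big(4\zeta_2-\frac{467}{18}\Big)\Big]+O(\om^{-1}),\label{eq:C2q}\\
C^{(2)}_{g\to g}&=\frac{2(C_A-4C_F)\gamma_{qg}}{\om^3}+\frac1{\om^2}\Big[\gamma_{qg}\big(\gamma_{gg}-\gamma_{qq}-b+11C_F-2C_A\big)\nonumber\\
&\hspace{8em}-2C_A\gamma_{qg}'+2(C_F-C_A)L_g-2C_FE_g\Big]+O(\om^{-1}).\label{eq:C2g}
\end{align}
At the next order, the part proportional to the squared charge of the incoming quark is
\begin{align}
C^{(3)}_{q\to g}&\doteq\frac{60C_A^2\gamma_{qq}}{\om^5}+\frac1{\om^4}\Big[20C_A^2(2r-L_q)+4C_FC_A\big(5c_{T,q}+4\gamma_{qq}'\big)\nonumber\\
&\hspace{8em}-\frac13\big(253C_A^2+2C_An_f-20C_Fn_f\big)\gamma_{qq}\Big]+O(\om^{-3}).\label{eq:C3}
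\end{align}
This fixes the $z^{-1}\ln^4z$ and $z^{-1}\ln^3z$ terms for all $0<x<1$.

The result also shows how proton and isoscalar targets can isolate gluon fragmentation. For charge-summed pions, isospin symmetry gives $G_u=G_d\equiv G_q$. In the proton-minus-neutron difference, the sources of $T_g$ and $T_u+T_d$ cancel. Writing $T_q=f_q\tau$, the multiplicity $M_3=(F_T^{h,p}-F_T^{h,n})/(F_T^p-F_T^n)$ satisfies
\begin{equation}
M_3=G_q+\tau+a(rG_g-\kappa G_q),\qquad
(\om+\partial-a\om\gamma_{qq}')\tau=\partial G_q+a(\gamma_{qq}+y_qJ)G_g.
\label{eq:M3}
\end{equation}
We use the standard coherent-branching equations~\cite{Coherence}, which in our notation read
\begin{equation}
\partial G_q=C_F\big(2J-\tfrac32a\big)G_g+O(\lambda^3),\qquad \partial G_g=2C_AJG_g+O(\lambda^2).
\label{eq:MLLA}
\end{equation}
They also follow by applying Eq.~\eqref{eq:basis} to $\partial G$ and matching through two loops. If $\Delta$ denotes the difference between two values of $N$, then
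\begin{equation}
\Delta M_3=a\,\Delta r\,G_g+\frac1{\om+\partial}\,a\Big[\Delta\gamma_{qq}+\Delta y_q\,J+2C_F\,\Delta\gamma_{qq}'\,\frac{\om}{\om+\partial}\,J\Big]G_g+O(\lambda^3).
\label{eq:gluon}
\end{equation}
At NLO this target difference was known to involve only $D_u$ and $D_g$~\cite{CL}. Equation~\eqref{eq:gluon} shows that, at all orders through NNLL, its $x$ dependence involves neither the parton distributions nor the quark spectrum $G_q$. It measures $G_g$, which equals $S^{-1/2}D_g$ at LL accuracy.

We have made three analytic checks. First, the poles in Eq.~\eqref{eq:match} must cancel, although the two sides were calculated separately. For $j=q$, both have the pole part $2C_FC_A/\eps^2+C_A(3C_F-2\gamma_{qq})/\eps$. For $j=g$, both have $-2(2C_F-C_A)\gamma_{qg}/\eps$.

Second, Eq.~\eqref{eq:R2} can be combined with mass factorization and the NLO timelike $q\to g$ kernel, $C_FC_A[-8/\om^3+6/\om^2+17/(9\om)]$. This determines the coefficient of $a^2D_g$ in $G_q$ to be
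\[
C_FC_A\Big[\frac{40}{\om^4}-\frac{106}{3\om^3}-\frac{6+4\zeta_2}{\om^2}\Big].
\]
It agrees with the exact NNLO result, the sum of Eqs.~(2.7) and (2.11) of Ref.~\cite{Vogt}, after conversion to our coupling and division by the total cross section.

Third, as $N\to\infty$ the multiplicity becomes the ratio of a fragmenting and an inclusive jet function~\cite{PS,Forte}. It can then depend on $N$ and $Q$ only through $Q^2/N$, a property that we have not used. With $\ell=\ln N+\gamma_E$, one has $\gamma_{qq}\to C_F(\frac32-2\ell)$, $r\to\frac32C_F\ell+{\rm const}$, and $y_q\to2C_FC_A\ell^2+{\rm const}$. Equation~\eqref{eq:M3} becomes
\[
M_3(\ell)-M_3(0)=\ell\,C_F\Big[\frac32-\frac2{\om+\partial}\Big]aG_g+\ell^2\,\frac{2C_FC_A}{\om+\partial}\,aJG_g.
\]
By Eq.~\eqref{eq:MLLA}, the right side equals $(-\ell\partial+\frac12\ell^2\partial^2)M_3(0)$ up to $O(\lambda^3)$. This is the required shift of $\ln Q^2$, to all orders in $a$.

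The result has definite limits. It is a massless, leading-twist statement and requires $zQ$ to exceed hadronic scales. The homogeneous solution of Eq.~\eqref{eq:idT}, proportional to $Q^{-2\om}$, is the nonperturbative fracture function at $z\lesssim\Lambda^2/Q^2$ and lies outside that region. Charge differences are not covered. The COMPASS points have $z>0.2$, where $\ln z$ is not large, and we claim no change in the $\chi^2$ values or uncertainties of Ref.~\cite{Source}. Equations~\eqref{eq:C2q}--\eqref{eq:C3} have not been compared with the electronic expressions of Refs.~\cite{NNLO,Ahmed}; that comparison would be a further test.

\section{Summary and outlook}

Equations~\eqref{eq:idF} and \eqref{eq:idT} reduce the small-$z$ logarithms of SIDIS to those of SIA at any logarithmic order, with one more loop needed for each further tower. Equations~\eqref{eq:FT}--\eqref{eq:Tg} carry out this reduction through NNLL, with exact dependence on $x$. A joint SIA and SIDIS analysis can now use resummed evolution together with coefficient functions of the same accuracy for both processes. For this purpose, one adds our terms beyond order $a^2$ or $a^3$ to the exact fixed-order result.

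Future studies should use the N$^3$LO coefficient functions to obtain the fourth tower. They should also quantify the constraint that Eq.~\eqref{eq:gluon} can place on gluon fragmentation with low-$z$ proton and deuteron data from the Electron--Ion Collider.

\end{document}
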